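\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\centering}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{corA}[theoA]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bl}{\mathrm{bl}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Op}{\mathbf{O}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
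\newcommand{\cP}{\mathcal{P}}

\title{\bf A short proof of the Character Triple Conjecture\\ for maximal defect characters at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rossi derived the maximal defect case of Sp\"ath's Character Triple Conjecture from the inductive Alperin--McKay condition, and so established it for all $2$-blocks. We give a direct proof of his theorem, with no induction on the group. The equivariance demanded by the conjecture follows from its condition on character triples, so only a count remains. The terms of that count cancel in pairs by Brauer's first main theorem and the Alperin--McKay bijections of the chain stabilisers.
\end{abstract}

\section*{Introduction}

The local-global counting conjectures predict that the characters in a $p$-block of a finite group can be counted inside $p$-local subgroups. The Alperin--McKay Conjecture does this for characters of height zero, using the normaliser of a defect group. Dade's conjectures \cite{Dad92}, \cite{Dad94} treat every height by means of an alternating sum over chains of $p$-subgroups. Sp\"ath's Character Triple Conjecture \cite{Spa17} replaces this sum with a bijection between its positive and negative parts, which must respect automorphisms and Clifford theory.

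The characters of height zero in a block $B$ are those whose defect takes the largest possible value $d(B)$. Our purpose is to simplify the proof of the main result of \cite{Ros25}, which settles this case for $p=2$.

\begin{theoA}[Rossi]
\label{thm:A}
If $B$ is a $2$-block of a finite group, then $B$ satisfies the Character Triple Conjecture for $d=d(B)$.
\end{theoA}

When the defect groups are abelian, no other value of $d$ contributes.

\begin{corA}[Rossi]
\label{cor:B}
A $2$-block with abelian defect groups satisfies the Character Triple Conjecture for all $d\geq 0$.
\end{corA}

Ruhstorfer \cite{Ruh25} finished the verification of the inductive Alperin--McKay condition for $p=2$. Theorem \ref{thm:A} is therefore a consequence of the following statement, valid for any prime.

\begin{theoA}[Rossi]
\label{thm:C}
Assume the inductive Alperin--McKay condition at $p$ for the covering groups of all non-abelian simple groups involved in the finite group $G$. Then each $p$-block $B$ of $G$ satisfies the Character Triple Conjecture for $d=d(B)$.
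\end{theoA}

The proof in \cite{Ros25} first passes to normal chains and, by a contractibility argument, to chains starting with $\Op(G)$. It then sorts the chains by their second term $Q$ and applies induction to $\Nor_G(Q)$. The resulting bijections are glued over the blocks of $\Nor_G(Q)$, over the conjugates of $Q$, and over the classes of subgroups $Q$, with equivariance maintained at each stage. Two remaining classes of chains are treated separately.

We replace these steps with two observations. First, block isomorphic triples come from $G$-orbits with the same stabiliser, so any bijection that satisfies the condition on triples can be made equivariant afterwards. Secondly, at maximal defect all the relevant pairs of a chain and a block cancel by a single rule: if the chain ends in a defect group of the block, delete that term, and otherwise append such a defect group. The two blocks paired in this way are Brauer correspondents, and the inductive Alperin--McKay condition matches their characters of height zero.

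Cancelling chains by inserting or deleting a term goes back to Kn\"orr and Robinson \cite{KR89}. The particular rule above is known from proofs of the \emph{opposite} implication. Kessar and Linckelmann \cite{KL19} use a version of it to derive the Alperin--McKay Conjecture from Dade's Ordinary Conjecture; see \cite[Theorem 9.27]{Nav18} for the block-free implication. The closest precedent is \cite[Proposition 4.3]{Ros25}, where it is applied, with character triples, to all but two classes of chains in a minimal counterexample to the inductive Alperin--McKay condition. Our contribution is to show that this rule proves Theorem \ref{thm:C} outright, with no preliminary reductions and no need to keep track of automorphisms.

For Theorem \ref{thm:A} we quote the same two deep results as \cite{Ros25}: Ruhstorfer's theorem, which depends on the classification of finite simple groups, and the reduction theorem of Navarro and Sp\"ath \cite{NS14}. Neither concerns chains, and we do not simplify their proofs. Their joint conclusion cannot be avoided, since Theorem \ref{thm:A} implies it \cite[Theorem 4.1]{Ros25}.

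Section \ref{sec:prelim} states the definitions and the quoted results. Theorem \ref{thm:C} is proved in Section \ref{sec:C}, and Theorem \ref{thm:A} and Corollary \ref{cor:B} in Section \ref{sec:AB}. Section \ref{sec:converse}, which is not needed for these results, reads the cancellation backwards to obtain a converse.

\section{Preliminaries and notation}
\label{sec:prelim}

All groups are finite, blocks are taken with respect to a fixed prime $p$, and stabilisers are indicated by subscripts. A character $\vartheta\in\irr(H)$ lies in the block $\bl(\vartheta)$ and has defect $d(\vartheta)$, where $p^{d(\vartheta)}=|H|_p/\vartheta(1)_p$. The defect groups of a block $b$ have order $p^{d(b)}$. Every $\vartheta\in\irr(b)$ satisfies $d(\vartheta)\leq d(b)$, and $\irr_0(b)$ is the set of characters for which equality holds.

A $p$-chain of $H$ is a chain $\sigma=\{D_0<\dots<D_n\}$ of $p$-subgroups. It has length $|\sigma|=n$, last term $D(\sigma)=D_n$ and stabiliser $H_\sigma=\bigcap_i\Nor_H(D_i)$. We use four standard facts about defect groups and block induction.
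\begin{enumerate}[label=(B\arabic*)]
\item A normal $p$-subgroup of $H$ lies in every defect group of every block of $H$ \cite[Theorem 4.8]{Nav98}.
\item Let $K\leq H\leq L$ and let $b$ be a block of $K$ such that $b^H$ is defined. Each defect group of $b$ lies in a defect group of $b^H$ \cite[Lemma 4.13]{Nav98}. Moreover, by the definition of block induction, $b^L=(b^H)^L$ as soon as either side is defined.
\item The map $c\mapsto c^H$ is a bijection from the blocks of $\Nor_H(D)$ with defect group $D$ to the blocks of $H$ with defect group $D$. This is Brauer's first main theorem \cite[Chapter 4]{Nav98}, and $c$ is the Brauer correspondent of $c^H$.
\item If $\sigma$ is a $p$-chain of $H$, then $b^H$ is defined for every block $b$ of $H_\sigma$ \cite[Lemma 3.2]{KR89}.
\end{enumerate}

A character triple $(H,M,\vartheta)$ consists of groups $M\unlhd H$ and an $H$-invariant $\vartheta\in\irr(M)$. The following relation is due to Sp\"ath \cite[Definition 3.6 and Remark 3.7]{Spa17}; see also \cite[Definition 2.1]{Ros22}.

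\begin{defin}
\label{def:iso}
Two character triples are \emph{$N$-block isomorphic}, written $(H_1,M_1,\vartheta_1)\sim_N(H_2,M_2,\vartheta_2)$, if the following hold for $i=1,2$.
\begin{enumerate}
\item $N\unlhd NH_1=NH_2=:X$ and $M_i=N\cap H_i$. We identify $H_i/M_i$ with $X/N$.
\item $\Cen_X(P_i)\leq H_i$ for some defect group $P_i$ of $\bl(\vartheta_i)$.
\item There are projective representations $\cP_i$ of $H_i$ associated with $\vartheta_i$ that have the same factor set $\alpha$ on $X/N$ and are given by the same scalar at each element of $\Cen_X(N)$.
\item Let $N\leq J\leq X$, and let $\mathcal{Q}$ be an irreducible projective representation of $J/N$ whose factor set is the restriction of $\alpha^{-1}$. Then the characters $\psi_i\in\irr(J\cap H_i)$ afforded by $\mathcal{Q}\otimes\cP_i$ satisfy $\bl(\psi_1)^J=\bl(\psi_2)^J$.
\end{enumerate}
\end{defin}

The induced blocks in (iv) are defined by \cite[Lemma 3.5]{Spa17}. By \cite[Lemma 3.8]{Spa17}, $\sim_N$ is an equivalence relation on the triples that satisfy (i) and (ii), and it is unaffected when one of the two triples is replaced with an $N$-conjugate.

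Let $B$ be a block of $G$ and $U$ a normal $p$-subgroup of $G$. For $d\geq 0$, let $\cC^d(B,U)$ be the set of pairs $(\sigma,\vartheta)$ such that $\sigma$ is a $p$-chain of $G$ with first term $U$ and
\[\vartheta\in\irr(G_\sigma),\qquad d(\vartheta)=d,\qquad \bl(\vartheta)^G=B.\]
It is the union of $\cC^d(B,U)_+$, where $|\sigma|$ is even, and $\cC^d(B,U)_-$, where $|\sigma|$ is odd. We write $\overline{(\sigma,\vartheta)}$ for the $G$-orbit of a pair. Here is \cite[Conjecture 6.3]{Spa17}, in the form used in \cite{Ros25}.

\begin{conj}[Character Triple Conjecture]
\label{conj:CTC}
Suppose that $G\unlhd A$, that $U=\Op(G)$ is central in $G$, and that $B$ is a block of $G$ whose defect groups are not central. For each $d\geq 0$ there is an $A_B$-equivariant bijection
\[\Omega:\cC^d(B,U)_+/G\to\cC^d(B,U)_-/G\]
with the property that
\begin{equation}
\label{eq:triples}
(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\rho,\chi},G_\rho,\chi)
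\end{equation}
whenever $\Omega$ sends $\overline{(\sigma,\vartheta)}$ to $\overline{(\rho,\chi)}$.
\end{conj}

The inductive Alperin--McKay condition can be expressed in the same language.

\begin{conj}[inductive Alperin--McKay condition]
\label{conj:iAM}
Suppose that $H\unlhd L$. Let $b$ be a block of $H$ with defect group $D$, and $c$ its Brauer correspondent in $\Nor_H(D)$. There is an $\Nor_L(D)_b$-equivariant bijection $\Theta:\irr_0(b)\to\irr_0(c)$ with the property that
\[(L_\vartheta,H,\vartheta)\sim_H(\Nor_L(D)_\chi,\Nor_H(D),\chi)\]
whenever $\chi=\Theta(\vartheta)$.
\end{conj}

Here $\Nor_L(D)_\chi=\Nor_L(D)_\vartheta$ by equivariance, and Definition \ref{def:iso}(ii) holds trivially. For the covering groups of a non-abelian simple group, Conjecture \ref{conj:iAM} is the character triple form of the condition in \cite[Definition 7.2]{Spa13}; see \cite[Section 4]{Spa18} and the conventions of \cite[Section 1]{Ros25}. The two theorems that we quote read as follows. A group is \emph{involved} in $H$ if it is isomorphic to a quotient of a subgroup of $H$.

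\begin{theo}[{Navarro--Sp\"ath \cite[Theorem 7.1]{NS14}}]
\label{thm:NS}
Assume the inductive Alperin--McKay condition at $p$ for the covering groups of all non-abelian simple groups involved in $H$. Then Conjecture \ref{conj:iAM} holds for every block of $H$ and every $L$ with $H\unlhd L$.
\end{theo}

\begin{theo}[{Ruhstorfer \cite{Ruh25}, completing the work of several authors}]
\label{thm:Ruh}
For $p=2$, the inductive Alperin--McKay condition holds for the covering groups of all non-abelian simple groups.
\end{theo}

\section{Proof of Theorem \ref{thm:C}}
\label{sec:C}

The argument does not use that the first term of the chains is central, so we prove the more general \cite[Theorem 2.1]{Ros25}. Theorem \ref{thm:C} is the case $U=\Op(G)$: a non-central defect group contains this central subgroup properly, by (B1).

\begin{theo}
\label{thm:main}
Let $G\unlhd A$, with $G$ as in Theorem \ref{thm:C}. Let $B$ be a block of $G$ of defect $d$, and $U$ a normal $p$-subgroup of $G$ with $|U|<p^d$. Then there is an $\Nor_A(U)_B$-equivariant bijection
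\[\Omega:\cC^d(B,U)_+/G\to\cC^d(B,U)_-/G\]
such that \eqref{eq:triples} holds whenever $\Omega$ sends $\overline{(\sigma,\vartheta)}$ to $\overline{(\rho,\chi)}$.
\end{theo}

The hypothesis on simple groups is not used in the four lemmas below. Write $\cC=\cC^d(B,U)$. The group $\Nor_A(U)_B$ contains $G$ and the stabiliser of every pair in $\cC$, so we may assume that it equals $A$.

Let $\cB$ be the set of pairs $(\sigma,b)$, where $\sigma$ is a $p$-chain with first term $U$ and $b$ is a block of $G_\sigma$ with $b^G=B$ and $d(b)=d$. If $(\sigma,\vartheta)\in\cC$, then $d=d(\vartheta)\leq d(\bl(\vartheta))\leq d$ by (B2). Thus $(\sigma,\bl(\vartheta))\in\cB$ and $\vartheta$ has height zero. It follows that
\begin{equation}
\label{eq:fibres}
\cC/G=\coprod_{(\sigma,b)\in\cB/G}\cF(\sigma,b),\qquad\text{where}\quad \cF(\sigma,b):=\left\{\overline{(\sigma,\vartheta)}\;\middle|\;\vartheta\in\irr_0(b)\right\}.
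\end{equation}
Distinct characters $\vartheta\in\irr_0(b)$ give distinct orbits, because $G_\sigma$ fixes its own characters.

\begin{lem}
\label{lem:defect}
Let $\sigma$ be a $p$-chain of $G$, and $b$ a block of $G_\sigma$ with defect group $P$. Then $PD(\sigma)$ lies in a defect group of $b^G$. In particular, $D(\sigma)\leq P$ if $(\sigma,b)\in\cB$.
\end{lem}

\begin{proof}
Put $N=\Nor_G(D(\sigma))$. Then $\sigma$ is a $p$-chain of $N$ with $N_\sigma=G_\sigma$, so $b^N$ is defined by (B4). By (B2), $P$ lies in a defect group $R$ of $b^N$, and $R$ lies in a defect group of $(b^N)^G=b^G$. By (B1), $R$ also contains $D(\sigma)$. The last assertion follows by comparing orders.
\end{proof}

Let $(\sigma,\vartheta)\in\cC$, let $P$ be a defect group of $\bl(\vartheta)$, and put $X=GA_{\sigma,\vartheta}$. Since $P$ contains every term of $\sigma$, we have
\begin{equation}
\label{eq:cent}
\Cen_X(P)\leq X_\sigma=G_\sigma A_{\sigma,\vartheta}=A_{\sigma,\vartheta}.
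\end{equation}
So Definition \ref{def:iso}(ii) holds for all the triples that arise from $\cC$. We therefore obtain an equivalence relation on $\cC/G$ by writing $\overline{(\sigma,\vartheta)}\sim\overline{(\rho,\chi)}$ when \eqref{eq:triples} holds. It is preserved by the action of $A$. A bijection between two subsets of $\cC/G$ will be called a \emph{matching} if it sends each element to an equivalent one. A matching $Y\to Z$ exists if and only if each equivalence class contains as many elements of $Y$ as of $Z$.

\begin{lem}
\label{lem:equiv}
Let $Y$ and $Z$ be $A$-stable subsets of $\cC/G$. If there is a matching $Y\to Z$, then there is an $A$-equivariant one.
\end{lem}

\begin{proof}
The stabiliser of $\overline{(\sigma,\vartheta)}$ in $A$ is $GA_{\sigma,\vartheta}$. Hence equivalent elements of $\cC/G$ have the same stabiliser, by Definition \ref{def:iso}(i). If $Y$ is not empty, choose $y\in Y$ and $z\in Z$ with $y\sim z$. Then $y^a\mapsto z^a$, for $a\in A$, is a well-defined equivariant matching between their $A$-orbits. Removing these orbits from $Y$ and $Z$ respectively lowers the two counts in each class by the same amount. So what remains can still be matched, and we repeat.
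\end{proof}

Call $(\sigma,b)\in\cB$ \emph{complete} if $|D(\sigma)|=p^d$, and \emph{incomplete} otherwise. Suppose that $(\sigma,b)$ is incomplete and that $D$ is a defect group of $b$. Then $D(\sigma)<D$ by Lemma \ref{lem:defect}, so appending $D$ to $\sigma$ gives a chain $\rho$ with
\[|\rho|=|\sigma|+1,\qquad G_\rho=\Nor_{G_\sigma}(D),\qquad A_\rho=\Nor_{A_\sigma}(D).\]
The Brauer correspondent $c$ of $b$ in $G_\rho$ has defect $d$, and $c^G=b^G=B$ by (B2). Thus $(\rho,c)$ is a complete pair in $\cB$. We call it a \emph{completion} of $(\sigma,b)$.

\begin{lem}
\label{lem:pairing}
Completion induces a bijection from the $G$-orbits of incomplete pairs to the $G$-orbits of complete pairs.
\end{lem}

\begin{proof}
Let $(\rho,c)$ be complete. By Lemma \ref{lem:defect}, $D=D(\rho)$ is the defect group of $c$. Since $|U|<p^d$, deleting $D$ from $\rho$ leaves a chain $\sigma$ with first term $U$, and $G_\rho=\Nor_{G_\sigma}(D)$. By (B3) and (B2), the block $b=c^{G_\sigma}$ has defect group $D$ and $b^G=B$. So $(\rho,c)\mapsto(\sigma,b)$ is a $G$-equivariant map from complete to incomplete pairs. By (B3), the fibre over any incomplete pair $(\sigma,b)$ consists of its completions, one for each defect group of $b$. These form a single $G_\sigma$-orbit, and the lemma follows.
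\end{proof}

It remains to compare the characters of a pair with those of its completion. The change from $\sim_{G_\sigma}$ to $\sim_G$ in the next proof is an instance of \cite[Lemma 2.11]{Ros22}, which we check directly.

\begin{lem}
\label{lem:match}
Let $(\rho,c)$ be a completion of $(\sigma,b)$. If Conjecture \ref{conj:iAM} holds for $G_\sigma\unlhd A_\sigma$ and $b$, then there is a matching $\cF(\sigma,b)\to\cF(\rho,c)$.
\end{lem}

\begin{proof}
Let $\Theta:\irr_0(b)\to\irr_0(c)$ be the bijection of Conjecture \ref{conj:iAM}. Take $\vartheta\in\irr_0(b)$ and put $\chi=\Theta(\vartheta)$, $H_1=A_{\sigma,\vartheta}$ and $H_2=A_{\rho,\chi}$. Then
\begin{equation}
\label{eq:local}
(H_1,G_\sigma,\vartheta)\sim_{G_\sigma}(H_2,G_\rho,\chi).
\end{equation}
We verify Definition \ref{def:iso} for $N=G$, using the same projective representations.

By \eqref{eq:local} we have $H_1=G_\sigma H_2$, so $X:=GH_1=GH_2$. Also $G\cap H_1=G_\sigma$ and $G\cap H_2=G_\rho$, which gives (i). Condition (ii) is \eqref{eq:cent}. The factor sets agree on $H_1/G_\sigma\cong X/G$, and $\Cen_X(G)\leq\Cen_{H_1}(G_\sigma)$ by \eqref{eq:cent}, so (iii) is inherited from \eqref{eq:local}. Finally, let $J$, $\psi_1$ and $\psi_2$ be as in (iv), and put $J_1=J\cap H_1$. Then $J/G\cong J_1/G_\sigma$ and $J\cap H_2=J_1\cap H_2$. Applying \eqref{eq:local} to the intermediate group $J_1$ gives $\bl(\psi_1)=\bl(\psi_2)^{J_1}$, and hence $\bl(\psi_1)^J=\bl(\psi_2)^J$ by (B2).

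Thus $\overline{(\sigma,\vartheta)}\mapsto\overline{(\rho,\Theta(\vartheta))}$ is a matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:pairing} divides $\cB/G$ into couples, each with one member of even length and one of odd length. A simple group involved in a chain stabiliser is involved in $G$, so Theorem \ref{thm:NS} gives Conjecture \ref{conj:iAM} for every $G_\sigma\unlhd A_\sigma$. By Lemma \ref{lem:match}, the two sets $\cF$ attached to each couple can be matched. We direct each of these matchings from the even member to the odd one. By \eqref{eq:fibres}, their union is a matching $\cC_+/G\to\cC_-/G$. Lemma \ref{lem:equiv} now provides an $A$-equivariant matching $\Omega$.
\end{proof}

\begin{rmk}
Some formulations of the conjecture allow only normal chains, that is, chains with $D(\sigma)\leq G_\sigma$. By Lemma \ref{lem:defect} every chain occurring in $\cC$ is normal, so Theorem \ref{thm:main} is the same statement under either convention.
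\end{rmk}

\section{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:B}}
\label{sec:AB}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:Ruh}, every finite group satisfies the hypothesis of Theorem \ref{thm:C} for $p=2$.
\end{proof}

For the corollary we need the theorem of Kessar and Malle \cite{KM13} that $\irr(b)=\irr_0(b)$ whenever the block $b$ has abelian defect groups. The rest is a standard argument with the Brauer pairs of \cite{AB79}.

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $B$ have abelian defect groups. In view of Theorem \ref{thm:A}, it is enough to show that $\cC^f(B,U)$ is empty for $f\neq d(B)$. Take $(\sigma,\vartheta)\in\cC^f(B,U)$ and put $b=\bl(\vartheta)$ and $Q=D(\sigma)$. By Lemma \ref{lem:defect}, both $Q$ and the defect groups of $b$ are abelian. Hence $Q\leq\Cen_G(Q)\unlhd G_\sigma$, and $f=d(b)$ by \cite{KM13}.

Let $e$ be a block of $\Cen_G(Q)$ covered by $b$. Since $Q\unlhd G_\sigma$, we have $e^{G_\sigma}=b$ \cite[Corollary 9.21]{Nav98}. Thus $e^G=B$, and $(Q,e)$ lies in a maximal $B$-Brauer pair $(D,e_D)$. The defect group $D$ is abelian, so $D\leq\Cen_G(Q)$, and the inclusion of pairs gives $\Br_D(e)e_D=e_D$ for the block idempotents. In particular $\Br_D(e)\neq 0$, so $D$ lies in a defect group of $e$. As $b$ covers $e$, we conclude that $d(B)\leq d(e)\leq d(b)\leq d(B)$. Therefore $f=d(B)$.
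\end{proof}

\section{A converse to Theorem \ref{thm:main}}
\label{sec:converse}

The same lemmas give a converse in a few lines. Rossi's version \cite[Theorem 4.1]{Ros25} is sharper: by invoking the structure of a minimal counterexample from \cite[Proposition 7.4]{NS14}, it requires the hypothesis only for central $U$.

\begin{theo}
Fix $p$, and suppose that the conclusion of Theorem \ref{thm:main} holds for all $G\unlhd A$, all blocks $B$ of $G$ and all normal $p$-subgroups $U$ of $G$ with $|U|<p^{d(B)}$. Then Conjecture \ref{conj:iAM} holds at $p$ for all finite groups.
\end{theo}

\begin{proof}
We prove Conjecture \ref{conj:iAM} for $G\unlhd A$ and a block $B$ by induction on $|G|$. We may assume that $A=A_B$. Let $D$ be a defect group of $B$, let $C$ be the Brauer correspondent in $\Nor_G(D)$, and put $U=\Op(G)$. If $U=D$, the identity map has the required properties, so suppose that $U<D$.

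Every chain of positive length with first term $U$ has a proper subgroup of $G$ as its stabiliser. By induction, Lemma \ref{lem:match} therefore applies to all the couples of Lemma \ref{lem:pairing}, except the one that gives the $A$-stable sets
\[Y=\cF(\{U\},B)\qquad\text{and}\qquad Z=\cF(\{U<D\},C).\]
So the complement of $Y$ in $\cC_+/G$ can be matched with the complement of $Z$ in $\cC_-/G$. By hypothesis, $\cC_+/G$ can be matched with $\cC_-/G$. Subtracting the counts in each equivalence class yields a matching $Y\to Z$, which we may take to be $A$-equivariant by Lemma \ref{lem:equiv}. Under the $\Nor_A(D)$-equivariant identifications of $Y$ with $\irr_0(B)$ and of $Z$ with $\irr_0(C)$, this is the required bijection $\Theta$.
\end{proof}

\end{document}
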